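\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BE}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\val}{val}

\title{The width of Barak--Erd\H{o}s graphs\\ and a two-sided liquid bin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic width of the Barak--Erd\H{o}s graph with $n$ vertices and edge probability $p$. If $np\to\infty$ and $p\log n\to0$, its largest antichain has $(w+o(1))/p$ elements, where $w\approx1.576$ is a critical value of an explicit function of three variables. Bollob\'as and Brightwell had found the order of magnitude in 1995. The proof rests on a deterministic system, the two-sided liquid bin model, in which one liquid flows forward in time and another one backward. We show that this system has a unique solution and that it computes the largest union of $m$ antichains. For $m=1$ we solve it exactly. Finally we prove that the Greene--Kleitman diagram of the graph has a limit shape. Its two intercepts are $w$ and the constant $e$ of the longest path.
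\end{abstract}

\section{Introduction}

The Barak--Erd\H{o}s graph $\BE(n,p)$ has vertex set $\llbracket1,n\rrbracket$ and contains each directed edge $i\to j$ with $i<j$ independently with probability $p$. Reachability defines a partial order $\prec$ on its vertices. The two basic parameters of this order are its height, the size of a longest chain, and its width, the size of a largest antichain. The height is governed by the infinite bin model and is understood in great detail, see the survey \cite{FKMR}. The width is the quantity for which the graph was introduced \cite{BE}, but for small $p$ it was known only up to a constant factor. In this article we compute its asymptotics, using a two-sided version of the liquid bin model of Ramassamy and Terlat \cite{RT}.

\subsection{The height and the liquid bin model}

Place a vertex in bin $k$ if the longest directed path ending at it has $k$ edges. When the vertices are revealed in increasing order, the bins evolve as an infinite bin model with geometric moves \cite{FK}. The height grows like $C(p)n$, where $C(p)\sim ep$ as $p\to0$ \cite{Newman}. Finer results on $C(p)$ were obtained in \cite{MR}.

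Let $Y_k(n)$ be the number of vertices among the first $n$ that lie in bins of index at least $k$. At each step $Y_k$ increases with probability $1-(1-p)^{Y_{k-1}}$. For small $p$, the hydrodynamic equation for $y_k(t)=pY_k(t/p)$ is therefore
\begin{equation}\label{eq:onesided}
y_k'=1-e^{-y_{k-1}}.
\end{equation}
This is the liquid bin model of \cite{RT} in the coordinates of their car model, with their finitely many rules replaced by an exponential distribution of rules.

The bins partition the vertices into the smallest possible number of antichains. They contain about $1/(ep)$ vertices on average, far fewer than a largest antichain. The bin of a vertex depends only on the earlier vertices, whereas membership in a largest antichain also depends on the later ones. This is why we shall need a second liquid, flowing backward in time.

\subsection{The width}

Denote by $A_m(n,p)$ the largest size of a union of $m$ antichains of $\BE(n,p)$, so that $A_1$ is the width. Barak and Erd\H{o}s \cite{BE} proved that $A_1$ is of order $\sqrt{\log n}$ for fixed $p$. Bollob\'as and Brightwell \cite{BB} showed that the behavior is different when $np\to\infty$ and $p\log n\to0$. In that range, with probability tending to $1$,
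\[
1.455\leq p\,A_1(n,p)\leq 2.428.
\]
See \cite{BL} for a survey of this order and its role in causal set theory, and \cite{GK} for recent work on its dimension. To our knowledge, it was not known whether $pA_1$ converges.

Write $\av{h}=\frac1{2\pi}\int_0^{2\pi}h(\theta)\,d\theta$ and $\Li_2(-r)=-\int_0^r\log(1+y)\frac{dy}y$. For $s,\mu>0$ and $\xi\in\mathbb R$, set
\[
\eta(\theta):=2-2\cos\theta,\qquad r(\theta):=4\mu\sin^2(\theta)\,e^{\xi\eta(\theta)},
\]
and
\begin{multline}\label{eq:Omega}
\Omega(s,\mu,\xi):=s\log\mu+\xi\log\Big(1+\frac1s\Big)+\frac12\av{\frac{\Li_2(-r)}{\eta}}\\
+2s+(1+2s)\log(1+2s)-2s\log s-2(1+s)\log(1+s).
\end{multline}
Our main result is the following.

\begin{theorem}\label{thm:width}
Among the critical points of $\Omega$ with $0\leq\xi\leq1$, there is a unique one with smallest $\xi$. Let $w$ be the value of $\Omega$ at that point. If $np\to\infty$ and $p\log n\to0$, then
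\[
p\,A_1(n,p)\longrightarrow w\quad\text{in probability.}
\]
\end{theorem}

Numerical quadrature gives $(s,\mu,\xi)\approx(0.648,\,0.516,\,0.928)$ and $w\approx1.576$. These approximations are not used in the proofs. When $np$ has a finite limit, the limit of $pA_1$ is also explicit, see Theorem~\ref{thm:explicit}.

\subsection{The two-sided liquid bin model}

Fix an integer $m\geq1$. Let $F=(F_1,\dots,F_m)$ be a non-decreasing sequence and $G=(G_1,\dots,G_m)$ a non-increasing sequence of non-negative integers. We adopt the convention that $F_{m+1}=G_0=\infty$. Define
\begin{equation}\label{eq:maps}
\begin{aligned}
\mathbf f_k(F,G)&:=\big(\max(F_k,1)-G_k-\ind{F_{k+1}=0}\big)_+,\\
\mathbf g_k(F,G)&:=\big(\max(G_k,1)-F_k-\ind{G_{k-1}=0}\big)_+.
\end{aligned}
\end{equation}
The sequence $\mathbf f$ is non-decreasing in $k$ and $\mathbf g$ is non-increasing.

\begin{definition}\label{def:model}
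Let $L\geq0$. Consider a measurable family of laws of non-decreasing random sequences $f(t)$ and non-increasing random sequences $g(t)$ in $\mathbb Z_{\geq0}^m$, for $t\in[0,L]$. Let $F(t)$ be the sum of independent copies of $f(t')$ over the points $t'$ of a unit-rate Poisson process on $(t,L]$. Independently, let $G(t)$ be the analogous sum of copies of $g(t')$ over $[0,t)$. The family is a solution of the \emph{two-sided liquid bin model} if, for every $t$, the laws of $f(t)$ and $g(t)$ are those of $\mathbf f(F(t),G(t))$ and $\mathbf g(F(t),G(t))$.
\end{definition}

To explain the name, set
\[
u_k(t)=e^{-y_k(t)}:=\PP(G_k(t)=0),\qquad v_k(t)=e^{-\bar y_k(t)}:=\PP(F_k(t)=0),
\]
with $u_0=v_{m+1}=0$. Then $y_k(0)=\bar y_k(L)=0$ and
\begin{align*}
y_k'&=e^{-\bar y_k}\,(1-e^{-y_{k-1}})+\PP(G_k>F_k>0),\\
-\bar y_k'&=e^{-y_k}\,(1-e^{-\bar y_{k+1}})+\PP(F_k>G_k>0).
\end{align*}
Setting $F=0$ in the first equation gives back \eqref{eq:onesided}.

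\begin{theorem}\label{thm:sparse}
For all $m\geq1$ and $L\geq0$, the two-sided liquid bin model has a unique solution. Set $\eps_m(L):=u_m(L)$. If $p\to0$ and $np\to L$, then
\[
p\,A_m(n,p)\longrightarrow W_m(L):=\int_0^L\eps_m(\ell)\,d\ell\quad\text{in probability.}
\]
\end{theorem}

By the theorems of Greene and Kleitman \cite{Greene,GreeneKleitman}, the increments $A_m-A_{m-1}$ are the column lengths of a Young diagram, whose first $k$ rows count the largest union of $k$ chains. Its first row is the height and its first column is the width. The next result says that this diagram has a limit shape. It is an analogue of the theorem of Logan--Shepp and Vershik--Kerov for random permutations \cite{LS,VK}. We set $W_0:=0$.

\begin{theorem}\label{thm:shape}
For every $x\geq0$, the limit $\Psi(x):=\lim_{L\to\infty}W_{\lfloor xL\rfloor}(L)/L$ exists. If $p\to0$ and $np\to\infty$, then
\[
\frac1n\,A_{\lfloor xnp\rfloor}(n,p)\longrightarrow\Psi(x)\quad\text{in probability.}
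\]
The function $\Psi$ is concave, $\Psi(0)=0$ and $\Psi'(0)=w$. Moreover $\Psi(x)=1$ if and only if $x\geq e$.
\end{theorem}

In other words, after dividing rows by $np$ and multiplying columns by $p$, the diagram converges to the region under the graph of $\Psi'$. This region meets the two axes at $e$ and at $w$. We have a closed formula for $\Psi'$ only at these ends, and Theorem~\ref{thm:width} does not cover the transition to the regime of Barak and Erd\H{o}s.

\begin{question}
Is there a closed formula for $\Psi$? What is the limit of $pA_1(n,p)$ when $p\log n$ converges to a positive constant?
\end{question}

\subsection{Relation to earlier methods}

Describing unions of antichains by integer potentials goes back to Frank \cite{Frank}. Passing to a recursion on a limiting tree is the objective method of Aldous and Steele \cite{AS}. It was applied to matchings in \cite{BLS} and \cite{Wastlund}, and the idea of identifying two extremal solutions through a conserved quantity appears in \cite{Wastlund}. The Riccati equation of Section~\ref{sec:formula} arises much as in the Constantin--Lax--Majda equation \cite{CLM}. The first moment bound of Lemma~\ref{lem:gap} is in the spirit of \cite{BB}, and the profile used in Lemma~\ref{lem:LD} is the cut-off wave of Brunet and Derrida \cite{BD}.

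\subsection*{Organization of the paper}
In Section~\ref{sec:model} we prove that the two-sided liquid bin model has a unique solution. In Section~\ref{sec:sparse} we relate it to the graph and complete the proof of Theorem~\ref{thm:sparse}. Section~\ref{sec:formula} solves the model for $m=1$. Finally in Section~\ref{sec:long} we let $np$ tend to infinity and prove Theorems~\ref{thm:width} and~\ref{thm:shape}.

\section{The two-sided liquid bin model}\label{sec:model}

In this section $m$ is fixed. We construct two extremal solutions, then we show that a conservation law forces them to coincide.

We shall use three consequences of \eqref{eq:maps}. First, $\mathbf f$ is non-decreasing in $F$ and non-increasing in $G$, and the reverse holds for $\mathbf g$. Second,
\begin{equation}\label{eq:maps2}
\begin{aligned}
\mathbf f_k&=(F_k-G_k)_++\ind{F_k=G_k=0<F_{k+1}},\\
\mathbf g_k&=(G_k-F_k)_++\ind{F_k=G_k=0<G_{k-1}}.
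\end{aligned}
\end{equation}
Third,
\begin{equation}\label{eq:positive}
\mathbf f_k>0\iff G_k=0<F_{k+1}\ \text{ or }\ F_k>G_k>0.
\end{equation}
Definition~\ref{def:model} is invariant under the symmetry that reverses time, replaces $k$ by $m+1-k$, and exchanges $f$ and $g$. For any solution, the laws of $F(t)$ and $G(t)$ are Lipschitz in $t$ for the total variation distance, hence so are those of $f(t)$ and $g(t)$. Moreover
\begin{equation}\label{eq:uv}
u_k'=-u_k\,\PP(g_k>0),\qquad v_k'=v_k\,\PP(f_k>0).
\end{equation}

\subsection{Extremal solutions}

Let $\mathcal T_t$ be the following random tree. Every vertex carries a time in $[0,L]$, and the root carries time $t$. The times of the children of each vertex form an independent unit-rate Poisson process on $[0,L]$. Each edge is directed towards its later endpoint.

Given values of $f$ and $g$ at the vertices of depth $R$, we propagate them towards the root. At each vertex, $F$ is the sum of $f$ over the later children, $G$ is the sum of $g$ over the earlier children, and $f=\mathbf f(F,G)$, $g=\mathbf g(F,G)$. We use the superscript $(+,R)$ for the boundary values $f\equiv\infty$, $g\equiv0$, and $(-,R)$ for the boundary values $f\equiv0$, $g\equiv\infty$. In each case only one of $F$ and $G$ can be infinite, so \eqref{eq:maps} still makes sense. By monotonicity, any other boundary values give
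\begin{equation}\label{eq:sandwich}
f^{-,R}\leq f\leq f^{+,R},\qquad g^{+,R}\leq g\leq g^{-,R}.
\end{equation}

\begin{lemma}\label{lem:extremal}
As $R\to\infty$, the values $(f^{\pm,R},g^{\pm,R})$ converge almost surely and monotonically to limits $(f^\pm,g^\pm)$. Their laws at the root of $\mathcal T_t$ form two solutions, whose second moments are bounded uniformly in $t$. Every solution lies between these two in the stochastic order.
\end{lemma}

\begin{proof}
Monotonicity in $R$ follows from \eqref{eq:sandwich}. Fix a vertex, and let $S$ be the set of vertices of its subtree that it reaches by a directed path, itself included. Then $|S|$ is the population of a Yule process at a time at most $L$. Since $\mathbf f_k\leq F_k+1$, we have $f_k^{\pm,R}\leq|S|$ as soon as $S$ does not reach depth $R$. The symmetric bound holds for $g$. Hence all values are eventually constant in $R$, and the limits satisfy the recursion and the moment bound.

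Given any solution, assign to the vertices of depth $R$ independent values with the laws of that solution. The values at the root then have the laws of that solution, and \eqref{eq:sandwich} applies.
\end{proof}

\subsection{A conservation law and uniqueness}

\begin{lemma}[Conservation law]\label{lem:conservation}
For each of the two extremal solutions, the quantity
\[
H(t):=\sum_{k=1}^m\Big((u_k-u_{k-1})v_k-\EE\min(F_k,G_k)\Big)
\]
does not depend on $t$. In particular $v_1(0)=u_m(L)$.
\end{lemma}

\begin{proof}
Fix $k$. Set $X=F_k-G_k$, $X_-=(-X)_+$, and
\[
c^+=u_k(v_k-v_{k+1}),\qquad c^-=v_k(u_k-u_{k-1}).
\]
These are the probabilities of the two events in \eqref{eq:maps2}. As $t$ increases, $G$ gains terms at rate $1$ and $F$ loses terms at rate $1$. Taking $f_k$ and $g_k$ independent of $X$, we get
\[
\frac d{dt}\EE\min(F_k,G_k)=\EE\min(X_+,g_k)-\EE\min(X_-,f_k).
\]
The moment bound of Lemma~\ref{lem:extremal} justifies the differentiation. Let $X'$ be an independent copy of $X$. By \eqref{eq:maps2}, the right-hand side equals
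\[
\EE\min(X_+,X'_-)+c^-\PP(X>0)-\EE\min(X_-,X'_+)-c^+\PP(X<0).
\]
The two expectations cancel. By \eqref{eq:maps2} and \eqref{eq:uv}, we have $\PP(X>0)=v_k'/v_k-c^+$ and $\PP(X<0)=-u_k'/u_k-c^-$. Therefore
\[
\frac d{dt}\EE\min(F_k,G_k)=(u_k-u_{k-1})v_k'+(v_k-v_{k+1})u_k'.
\]
Summing over $k$ gives $H'=0$. Finally $G(0)=0$ gives $H(0)=v_1(0)$, and $F(L)=0$ gives $H(L)=u_m(L)$.
\end{proof}

\begin{proposition}\label{prop:unique}
The two extremal solutions coincide. Thus the two-sided liquid bin model has a unique solution. The laws of $F(t)$ and $G(t)$ are jointly continuous in $(t,L)$ for the total variation distance.
\end{proposition}

\begin{proof}
We may assume that $L>0$. At the root of $\mathcal T_t$ we have $F^+\geq F^-$ and $G^+\leq G^-$. With Lemma~\ref{lem:conservation}, this gives
\[
u_m^+(L)=v_1^+(0)\leq v_1^-(0)=u_m^-(L)\leq u_m^+(L),
\]
so all these numbers are equal.

Assume that $v_k^+(0)=v_k^-(0)$ for some $k$. Since $f^+\geq f^-$, it follows from \eqref{eq:uv} that for every $t$ the events $\{f_k^+>0\}$ and $\{f_k^->0\}$ agree almost surely, and that $v_k^+=v_k^-$. The pair $(F^+,F^-)$ is independent of $(G^+,G^-)$. For $t>0$ and every integer $j\geq0$, the event $\{G_k^+=G_k^-=j\}$ has positive probability. Indeed it occurs if the root has exactly $j$ earlier children and the subtree of each of them is a directed path of $m$ vertices ending at that child.

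Using \eqref{eq:positive} with $j\geq1$, we deduce that $\{F_k^+>j\}$ and $\{F_k^->j\}$ agree almost surely. Hence $F_k^+=F_k^-$. Using it with $j=0$, we get $v_{k+1}^+=v_{k+1}^-$ on $(0,L]$, hence also at $0$. By induction $F^+=F^-$, and by symmetry $G^+=G^-$.

For fixed $R$, the laws of $F^{\pm,R}(t)$ are continuous in $(t,L)$. The distribution function of $F(t)$ is thus both an increasing and a decreasing limit of continuous functions of $(t,L)$, so it is continuous. For laws on $\mathbb Z_{\geq0}^m$ this implies continuity in total variation. The same holds for $G$.
\end{proof}

\section{Unions of antichains in the sparse regime}\label{sec:sparse}

The goal of this section is to prove the convergence in Theorem~\ref{thm:sparse}, together with an exponential bound on upper deviations.

\subsection{Labelings}

A \emph{labeling} assigns to each vertex $j$ two integers $0\leq a_j\leq b_j\leq m$. For an integer $K\geq1$, its value is
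\[
\val_K:=\#\{j: a_j<b_j\}-K\sum_{i\to j}(b_i-a_j)_+ .
\]
Let $A_m^K$ be the maximal value of a labeling. For an edge $\mathsf e=(i\to j)$, let $d(\mathsf e)$ be the number of vertices $j'\succeq j$.

\begin{lemma}\label{lem:labeling}
We have $A_m\leq A_m^K\leq A_m+\sum_{\mathsf e}(d(\mathsf e)-K)_+$. In particular $A_m^K=A_m$ if $K$ is at least the number of vertices.
\end{lemma}

\begin{proof}
Let $S$ be a union of $m$ antichains. Let $b_j$ be the largest size of a chain of $S$ whose elements are all $\preceq j$, and let $a_j=b_j-\ind{j\in S}$. Then $b_i\leq a_j$ for every edge $i\to j$, so this labeling has value $|S|$.

Conversely, take any labeling and call an edge $i\to j$ violated if $b_i>a_j$. From the set $\{j:a_j<b_j\}$, remove all vertices reachable from the head of a violated edge. If $i\prec j$ both remain, no path from $i$ to $j$ has a violated edge, so $b_i\leq a_j<b_j$. The remaining vertices thus split into $m$ antichains according to the value of $b$. Each violated edge $\mathsf e$ removes at most $d(\mathsf e)$ vertices and costs at least $K$.
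\end{proof}

\subsection{Adding one vertex}

\begin{lemma}\label{lem:increment}
If $p\to0$ and $np\to L$, then $\EE[A_m(n+1,p)-A_m(n,p)]\to\eps_m(L)$.
\end{lemma}

\begin{proof}
Obtain $\BE(n,p)$ from $\BE(n+1,p)$ by deleting the vertex $o=n+1$, and take $K=n+1$. Fix $R\geq1$. Call a vertex \emph{inner} if its distance to $o$, ignoring directions, is less than $R$. Explore the graph from $o$ and give time $pj$ to vertex $j$. With probability tending to $1$, the edges having an inner endpoint form a tree. By Poisson approximation, its law as a rooted directed tree converges to that of the first $R$ generations of $\mathcal T_L$. We work on this event and freeze the labels of all the vertices that are not inner.

Let $j$ be a vertex of the tree with parent $i$. We claim that, given the label of $i$, the maximal contribution to $\val_K$ of the subtree of $j$ and of the edge between $i$ and $j$ is
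\[
M_j-\sum_{k\leq b_i}f_k^j\quad\text{if }i\to j,\qquad\qquad M_j-\sum_{k>a_i}g_k^j\quad\text{if }j\to i.
\]
Here $M_j$ is the maximal contribution of the subtree alone, $f^j$ is non-decreasing and $g^j$ is non-increasing. If $j$ is frozen, this holds with $f_k^j=K\ind{k>a_j}$ and $g^j_k=K\ind{k\leq b_j}$.

Let $j$ be inner and assume the claim for its children. Let $F$ be the sum of $f$ over its later children and $G$ the sum of $g$ over its earlier children. Given $a_j=a$, an optimal choice of $b_j$ is $a$ or $a+1$. The subtree then contributes the sum of the constants $M$ of the children, plus
\[
h(a)=\ind{F_{a+1}=0}-\sum_{k\leq a}F_k-\sum_{k>a}G_k .
\]
The difference $h(k-1)-h(k)=\max(F_k,1)-G_k-\ind{F_{k+1}=0}$ is non-decreasing in $k$. Hence $h$ is concave, and
\[
\max_a\big(h(a)-K(b-a)_+\big)=\max h-\sum_{k\leq b}\min\big(K,\mathbf f_k(F,G)\big).
\]
This proves the claim when $i\to j$, with $f^j=\min(K,\mathbf f(F,G))$. The symmetry $(a,b)\mapsto(m-b,m-a)$ proves it when $j\to i$, with $g^j=\min(K,\mathbf g(F,G))$.

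The root has no later child, so there $\max h=\ind{G_m=0}$. Thus, for given frozen labels, deleting $o$ lowers the maximal value by exactly $\ind{G_m=0}$.

The lower bounds $f^{-,R}$ and $g^{+,R}$ in \eqref{eq:sandwich} are at most the number of vertices of the tree, hence at most $K$. So \eqref{eq:sandwich} survives the truncation at $K$, whatever the frozen labels. Maximizing over these labels and using Lemma~\ref{lem:labeling}, we obtain
\[
\ind{G_m^{-,R}=0}\leq A_m(n+1,p)-A_m(n,p)\leq\ind{G_m^{+,R}=0}.
\]
Off the event that we considered, the increment still lies in $\{0,1\}$. Let $p\to0$, then $R\to\infty$, and apply Proposition~\ref{prop:unique}.
\end{proof}

\subsection{Concentration}

The following proposition completes the proof of Theorem~\ref{thm:sparse}.

\begin{proposition}\label{prop:concentration}
Assume that $p\to0$ and $np\to L$. Then $pA_m\to W_m(L)$ in $L^1$. For every $\delta>0$ there exists $c_0>0$ such that, for $p$ small enough,
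\[
\PP\big(pA_m\geq W_m(L)+\delta\big)\leq e^{-c_0/p}.
\]
\end{proposition}

\begin{proof}
Summing the increments of Lemma~\ref{lem:increment}, we get $p\,\EE A_m\to W_m(L)$ by dominated convergence.

Reveal the descendants of a given vertex in increasing order. Their number $Z$ increases by one with probability at most $pZ$, so each step multiplies $\EE Z^2$ by at most $1+3p$. Since $(d-K)_+\leq d^2/K$, Lemma~\ref{lem:labeling} gives
\[
0\leq p\,\EE[A_m^K-A_m]\leq(np)^2e^{3np}/K .
\]
Fix $K$ so large that this is eventually less than $\delta/4$.

Changing one edge changes $A_m^K$ by at most $Km$. Its edge-exposure martingale therefore has increments bounded by $\beta=Km$ and total conditional variance at most $V=n^2p\beta^2$. By Freedman's inequality \cite{Freedman}, such a martingale increases by at least $y$ with probability at most $\exp(-y^2/(2V+2\beta y))$. Taking $y=\delta/(2p)$ and using $A_m\leq A_m^K$ gives the exponential bound.

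Finally $pA_m$ is bounded, its mean converges and its upper deviations vanish. So it converges in $L^1$.
\end{proof}

\section{Formula for the width constant}\label{sec:formula}

In this section $m=1$ and we drop the index $k$. We derive a functional equation for the law of $F(0)$, solve it, and integrate the result in $L$. The outcome involves the equations
\begin{align}
\mu&=\Big(\frac{s(1+s)}{1+2s}\Big)^2\exp\Big(\frac{\xi}{s(1+s)}\Big),\label{eq:E1}\\
\av{\log(1+r)}&=2\log(1+1/s),\label{eq:E2}\\
\av{\log(1+r)/\eta}&=2(s-\eps).\label{eq:E3}
\end{align}
Differentiating \eqref{eq:Omega} shows that they are respectively equivalent to $\partial_s\Omega=0$, $\partial_\xi\Omega=0$ and $\mu\,\partial_\mu\Omega=\eps$.

\begin{theorem}\label{thm:explicit}
There exist $\xi_*\in(0,1]$ and an increasing homeomorphism $L\mapsto\xi$ from $[0,\infty)$ to $[0,\xi_*)$ with the following properties. Given $\xi\in[0,\xi_*)$, equations \eqref{eq:E1}--\eqref{eq:E3} have a unique solution $(s,\mu,\eps)$ with $s\geq1/3$, and
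\[
L=\log(\mu/\eps^2),\qquad\eps_1(L)=\eps,\qquad W_1(L)=\Omega(s,\mu,\xi)-2\eps .
\]
As $L\to\infty$, the point $(s,\mu,\xi)$ converges to the critical point described in Theorem~\ref{thm:width}, and $W_1(L)$ increases to $w$.
\end{theorem}

\subsection{A functional equation}

Fix $L$ and set
\[
c(t):=u(t)v(t),\qquad \xi:=\int_0^Lc(t)\,dt,\qquad\eps:=u(L)=v(0),\qquad\mu:=\eps^2e^L .
\]
We used Lemma~\ref{lem:conservation} in the definition of $\eps$. Since $F=0$ implies $g>0$, equation \eqref{eq:uv} gives $c\leq-u'$. Hence $0\leq\xi\leq1$.

Let $\hat f,\hat g,\hat F,\hat G$ be the generating functions of $f(t),g(t),F(t),G(t)$, in a variable $z$ with $|z|\leq1$. By Definition~\ref{def:model},
\begin{equation}\label{eq:pgf}
\hat F=\exp\int_t^L(\hat f-1),\qquad\hat G=\exp\int_0^t(\hat g-1).
\end{equation}
Let $P(z)$ be the function $\hat F$ at time $0$. It has no zero in the closed unit disk, and $P(0)=\eps$. Write $\zeta:=z+z^{-1}-2$.

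\begin{proposition}\label{prop:functional}
The function
\[
D(z):=1+\eps\,\frac{z-z^{-1}}{P(z)}
\]
extends analytically to $\mathbb C\setminus\{0\}$, where it satisfies
\begin{equation}\label{eq:WH}
D(z)D(1/z)=1-\mu\,(z-z^{-1})^2e^{-\xi\zeta}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:maps2}, we have $f=(F-G)_+$ and $g=(G-F)_+$, except when $F=G=0$, in which case $f=g=1$. Hence for $|z|=1$,
\begin{equation}\label{eq:splitting}
\hat f(z)+\hat g(1/z)=1+\hat F(z)\hat G(1/z)+c\,\zeta .
\end{equation}
Consider these functions as elements of the algebra of absolutely convergent Fourier series. Since $\hat f$ and $\hat g$ are continuous in $t$, \eqref{eq:pgf} shows that $\hat F$, $\hat G$ and $c$ are of class $C^1$ in $t$. By \eqref{eq:splitting}, so are $\hat f$ and $\hat g$. Define
\[
\omega_+(z):=\hat f(z)-\tfrac12-\tfrac12c\,\zeta,\qquad\omega_-(z):=\tfrac12-\hat g(1/z)+\tfrac12c\,\zeta .
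\]
By \eqref{eq:splitting}, $\omega_+-\omega_-=\hat F(z)\hat G(1/z)$. By \eqref{eq:pgf}, the logarithmic derivative in $t$ of this product is $\hat g(1/z)-\hat f(z)=-(\omega_++\omega_-)$. Therefore
\begin{equation}\label{eq:riccati}
\partial_t\omega_++\omega_+^2=\partial_t\omega_-+\omega_-^2=:V(z,t).
\end{equation}

The first expression contains no power of $z$ below $z^{-2}$, and the second contains none above $z^2$. So $V$ is a Laurent polynomial in $z$. The coefficients of $z^{-2}$ and $z^2$ both equal $c^2/4$. Those of $z^{-1}$ and $z$ are respectively
\[
-\tfrac12c'-c\,\big(\hat f(0)-\tfrac12+c\big)\qquad\text{and}\qquad\tfrac12c'+c\,\big(\tfrac12-\hat g(0)-c\big).
\]
They are equal, because $c'=c\,(\hat g(0)-\hat f(0))$ by \eqref{eq:uv}. We conclude that $V(z,t)=V(1/z,t)$.

Thus $\omega_+(z)$ and $\omega_+(1/z)$ solve the same Riccati equation. Their difference $\Delta=\hat f(z)-\hat f(1/z)$ satisfies
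\[
\partial_t\Delta=-\big(\omega_+(z)+\omega_+(1/z)\big)\Delta.
\]
At time $L$ we have $f=\ind{G=0}$, so $\hat f=1+\eps(z-1)$. At time $0$ we have $f=\max(F,1)$, so $\hat f=P+\eps(z-1)$. Moreover \eqref{eq:pgf} gives
\begin{equation}\label{eq:intomega}
\exp\int_0^L\omega_+(z)\,dt=P(z)\,e^{(L-\xi\zeta)/2}.
\end{equation}
Comparing the values of $\Delta$ at times $0$ and $L$, we obtain for $|z|=1$
\[
P(z)-P(1/z)+\eps(z-z^{-1})=\eps(z-z^{-1})\,e^{L-\xi\zeta}\,P(z)P(1/z).
\]
Expanding the product $D(z)D(1/z)$ and substituting this identity gives \eqref{eq:WH} on the unit circle.

It remains to continue $1/P$. By \eqref{eq:riccati}, the function $U(z,t)=\exp(-\int_t^L\omega_+)$ solves the linear equation $\partial_t^2U=VU$. At time $L$ we have $U=1$ and $\partial_tU=\frac12+\eps(z-1)-\frac12\eps\zeta$. The coefficient and the data are analytic in $z\neq0$, hence so is $U(z,0)$. By \eqref{eq:intomega}, $1/P$ extends analytically to $\mathbb C\setminus\{0\}$. The identity \eqref{eq:WH} extends with it.
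\end{proof}

\subsection{Solving the functional equation}

\begin{lemma}\label{lem:factorization}
The function $zD(z)$ has exactly one zero $z_0$ in the unit disk, and $z_0\in(0,1)$. Equations \eqref{eq:E1}--\eqref{eq:E3} hold with $s=z_0/(1-z_0)$.
\end{lemma}

\begin{proof}
For $z=e^{i\theta}$, equation \eqref{eq:WH} reads $|D|^2=1+r\geq1$. By Proposition~\ref{prop:unique}, the restriction of $D$ to the circle depends continuously on $L$, so its winding number around $0$ is constant. For $L=0$ we have $D=1+2i\sin\theta$, so this number is $0$. Hence $zD(z)$, which is analytic in the disk, has exactly one zero there. It equals $-1$ at $z=0$ and $1$ at $z=1$, so $z_0\in(0,1)$.

We have $z_0^{-1}-z_0=\frac{1+2s}{s(1+s)}$ and $\zeta(z_0)=\frac1{s(1+s)}$. Evaluating \eqref{eq:WH} at $z_0$ gives \eqref{eq:E1}.

The function $J(z):=zD(z)(1-z_0z)/(z-z_0)$ is analytic and has no zero in the closed disk. It satisfies $J(0)=1/z_0$, $J(1)=1$, and $|J|^2=1+r$ on the circle. Write $\log J=\sum_{j\geq0}\gamma_jz^j$, where the $\gamma_j$ are real and sum to $0$. Then
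\[
\log(1+r)=2\sum_{j\geq0}\gamma_j\cos j\theta=-2\sum_{j\geq1}\gamma_j(1-\cos j\theta).
\]
Averaging the first sum gives $\av{\log(1+r)}=2\gamma_0=-2\log z_0$, which is \eqref{eq:E2}. Since $\av{(1-\cos j\theta)/\eta}=j/2$, the second sum gives $\av{\log(1+r)/\eta}=-J'(1)$. Finally $D'(1)=2\eps$, so
\[
J'(1)=1+2\eps-\frac{1+z_0}{1-z_0}=2(\eps-s).
\]
This is \eqref{eq:E3}.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\xi\in[0,1]$. Every solution of \eqref{eq:E1}--\eqref{eq:E3} with $\eps\geq0$ has $s>1/3$. Equations \eqref{eq:E1} and \eqref{eq:E2} have at most one solution with $s\geq1/3$. Near such a solution, $s$ is an analytic decreasing function of $\xi$.
\end{lemma}

\begin{proof}
Since $\eta\leq4$, equations \eqref{eq:E2} and \eqref{eq:E3} imply $4s\geq\log(1+1/s)$. This fails for $s\leq1/3$, because $4/3<\log4$.

Define $\mu$ by \eqref{eq:E1} and set $\Theta(s,\xi)=\frac12\av{\log(1+r)}-\log(1+1/s)$. Clearly $\partial_\xi\Theta>0$. For $s\geq1/3$,
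\[
s(1+s)\,\partial_s\log\mu=\frac{2(1+2s+2s^2)}{1+2s}-\xi\Big(\frac1s+\frac1{1+s}\Big)\geq2-\frac{15}4=-\frac74 .
\]
Therefore
\[
s(1+s)\,\partial_s\Theta=1+\tfrac12\av{\tfrac r{1+r}}\,s(1+s)\,\partial_s\log\mu\geq\tfrac18 .
\]
The lemma follows, using the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The map $L\mapsto\xi$ is continuous by Proposition~\ref{prop:unique} and vanishes at $0$. By Lemmas~\ref{lem:factorization} and~\ref{lem:curve}, $\xi$ determines $s$, $\mu$ and $\eps$, and hence $L=\log(\mu/\eps^2)$. The map is therefore injective. So it is an increasing homeomorphism onto some interval $[0,\xi_*)$ with $\xi_*\leq1$. On that interval $s$, $\mu$, $\eps$ and $L$ are analytic functions of $\xi$.

Along this curve $\partial_s\Omega=\partial_\xi\Omega=0$, so $d\Omega=\eps\,d\log\mu$. On the other hand,
\[
dW_1=\eps\,dL=\eps\,d\log\mu-2\,d\eps.
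\]
Thus $W_1-\Omega+2\eps$ is constant.

We evaluate this constant at $L=0$. There $\xi=0$, $\mu=\eps=1$ and $D=1+z-z^{-1}$, so $s$ is the golden ratio $\phi$. For $\xi=0$ and any $\mu$, the symmetry $\theta\mapsto\pi-\theta$ gives
\[
\av{\frac{\log(1+r)}\eta}=\frac12\av{\frac{\log(1+4\mu\sin^2\theta)}{\sin^2\theta}}=\sqrt{1+4\mu}-1,
\]
where the last equality is checked by differentiating in $\mu$. Integrating against $d\mu/\mu$ over $(0,1)$, we find that $\frac12\av{\Li_2(-r)/\eta}=1-\sqrt5+\log\phi$ at $\mu=1$. Since $1+\phi=\phi^2$ and $1+2\phi=\phi^3$, the second line of \eqref{eq:Omega} equals $1+\sqrt5-\log\phi$. Hence $\Omega=2$ at $L=0$, and the constant is $0$.

As $L\to\infty$, $s$ decreases to a limit at least $1/3$. By \eqref{eq:E1}, $\mu$ has a positive finite limit, so $\eps=\sqrt\mu\,e^{-L/2}\to0$. The limit point is thus a critical point of $\Omega$, and $W_1(L)$ increases to the value of $\Omega$ there. By Lemma~\ref{lem:curve}, there is no other critical point with $\xi=\xi_*$. A critical point with $0\leq\xi<\xi_*$ would lie on the curve, where $\eps>0$, which is impossible.
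\end{proof}

\section{Long graphs}\label{sec:long}

We now let $np$ tend to infinity. A directed path between two vertices of an interval stays in that interval. Hence the order induced on an interval of $n'$ vertices is that of a graph $\BE(n',p)$, and disjoint intervals are independent. Lower bounds follow from this remark. For upper bounds we show that most of any antichain lies in an interval of length $O(1/p)$.

\subsection{Localization of antichains}

Fix $\delta>0$ and set
\[
k:=\lceil\delta/p\rceil,\qquad L_0:=\frac{1+\pi^2/3}{(1-e^{-\delta})^2}.
\]
A \emph{gap} is an interval of $\lceil L_0/p\rceil$ vertices. We say that a gap is \emph{straddled} if some antichain has at least $k$ elements on each side of it. The \emph{core} of an antichain is what remains after removing its $k$ smallest and its $k$ largest elements.

\begin{lemma}\label{lem:gap}
A given gap is straddled with probability at most $e^{-1/p}$.
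\end{lemma}

\begin{proof}
Let $I$ be the gap, and let $I_-$ and $I_+$ be the sets of vertices to its left and to its right. Suppose that an antichain $A$ straddles $I$. Among the vertices of $I_-$ that are $\succeq$ some element of $A$, let $S$ be the set of the $k$ largest. Among the vertices of $I_+$ that are $\preceq$ some element of $A$, let $S'$ be the set of the $k$ smallest. Then:
\begin{itemize}
\item no edge goes from $S$ to $I_-\setminus S$;
\item no edge goes from $I_+\setminus S'$ to $S'$;
\item no vertex of $I$ has both an edge from $S$ and an edge to $S'$.
\end{itemize}
For fixed $S$ and $S'$, these three events are independent.

Let $q=1-p$. The first event has probability $q^{\iota(S)}$, where $\iota(S)$ counts the pairs $i<j$ with $i\in S$ and $j\in I_-\setminus S$. The sets $S$ of size $k$ correspond injectively to partitions of the integers $\iota(S)$. Hence
\[
\sum_Sq^{\iota(S)}\leq\prod_{i\geq1}\frac1{1-q^i}=\exp\sum_{j\geq1}\frac{q^j}{j(1-q^j)}\leq e^{\pi^2/(6p)},
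\]
because $q^{-j}-1\geq jp$. The same bound holds for the sum over $S'$. The third event has probability $(1-(1-q^k)^2)^{|I|}\leq\exp(-(1-e^{-\delta})^2L_0/p)$. A union bound concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
The statement on critical points is part of Theorem~\ref{thm:explicit}. For every $L$, the width is at least that of the first $\lceil L/p\rceil$ vertices. By Theorem~\ref{thm:sparse}, $pA_1\geq W_1(L)-\delta$ with probability tending to $1$, and $W_1(L)$ tends to $w$.

Since $p\log n\to0$, we have $ne^{-c_0/p}\to0$ for every $c_0>0$. Apply Lemma~\ref{lem:gap} and Proposition~\ref{prop:concentration} to all the gaps, of which there are at most $n$. With probability tending to $1$, no gap is straddled and every gap has width at most $(W_1(L_0)+\delta)/p$. On this event the core of every antichain is contained in a gap, so
\[
pA_1\leq2pk+W_1(L_0)+\delta\leq w+3\delta+2p .
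\]
As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Existence of the limit shape}

In this subsection we prove all of Theorem~\ref{thm:shape} except its last sentence.

Splitting the graph into two intervals gives $W_{m+m'}(L+L')\geq W_m(L)+W_{m'}(L')$. Also $W_m(L)$ is non-decreasing in $m$ and in $L$, and $W_m(L)\leq\min(L,mw)$. Hence $L\mapsto W_{\lfloor xL\rfloor}(L)$ is superadditive. By Fekete's lemma, $\Psi(x)$ exists and equals $\sup_LW_{\lfloor xL\rfloor}(L)/L$. The same splitting inequality shows that $\Psi$ is concave. We have $\Psi(x)\leq\min(1,wx)$ and $L\Psi(1/L)\geq W_1(L)$, so $\Psi(0)=0$ and $\Psi'(0)=w$.

Let $x>0$ and $m=\lfloor xnp\rfloor$, with $p\to0$ and $np\to\infty$. For the lower bound, cut the vertex set into blocks of $\lceil L/p\rceil$ vertices and take $\lfloor xL\rfloor$ antichains in each block. By Proposition~\ref{prop:concentration}, $A_m/n$ is at least a quantity converging in $L^1$ to $W_{\lfloor xL\rfloor}(L)/L$. This limit is arbitrarily close to $\Psi(x)$. Since $A_m/n$ is bounded, it now suffices to prove that $\limsup\EE A_m/n\leq\Psi(x)$.

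Cut the vertex set into blocks $B_i$ of $\lceil L/p\rceil$ vertices, separated by gaps. Call a block \emph{isolated} if it lies between two of these gaps and neither is straddled. Let $Z$ be the number of vertices outside the isolated blocks. By Lemma~\ref{lem:gap}, $\limsup\EE Z/n\leq L_0/L$. If the core of an antichain meets an isolated block, then it meets no other block. Hence, for every $\lambda>0$,
\begin{align*}
A_m&\leq2km+Z+\max_{\sum m_i\leq m}\sum_iA_{m_i}(B_i)\\
&\leq2km+Z+\frac{\lambda m}p+\sum_i\max_{j\geq0}\Big(A_j(B_i)-\frac{\lambda j}p\Big).
\end{align*}
Only the values $j\leq(L+1)/\lambda$ matter in the last maximum. There are at most $np/L$ blocks, and $W_j(L)\leq L\Psi(j/L)$. Proposition~\ref{prop:concentration} therefore gives
\[
\limsup\frac{\EE A_m}n\leq2\delta x+\frac{L_0}L+\lambda x+\sup_{y\geq0}\big(\Psi(y)-\lambda y\big).
\]
Let $L\to\infty$, then $\delta\to0$. Since $\Psi$ is concave, non-decreasing and bounded, the infimum over $\lambda>0$ of the last two terms is $\Psi(x)$. This proves the convergence.

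\subsection{The end of the limit shape}

It remains to prove that $\Psi(x)=1$ if and only if $x\geq e$. We need a large deviation estimate for the infinite bin model, which we obtain from a subsolution of \eqref{eq:onesided}.

\begin{lemma}\label{lem:LD}
For every $x<e$ there exists $c_1>0$ with the following property. If $p$ is small enough and $np$ is large enough, then $\BE(n,p)$ contains a directed path with at least $xnp$ edges with probability at least $1-e^{-c_1n}$.
\end{lemma}

\begin{proof}
We may assume that $x>0$. Choose $T$ with $x<1/T<e$, and $\lambda<\lambda'<\lambda''<1$ with $\lambda T>1/e$. Choose $\vartheta\in(0,\pi)$ such that $\lambda T=\frac\vartheta{\sin\vartheta}e^{-\vartheta\cot\vartheta}$. Then $\rho=\vartheta(\cot\vartheta+i)/T$ satisfies $\rho=\lambda e^{\rho T}$. For $\alpha>0$, the function $\tilde\chi(\sigma)=\alpha\operatorname{Im}e^{\rho\sigma}$ thus solves $\tilde\chi'(\sigma)=\lambda\tilde\chi(\sigma+T)$. It increases on $[0,\sigma_*]$, where $\sigma_*=T(\pi/\vartheta-1)$, and decreases on $[\sigma_*,\sigma_*+T]$.

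Let $\chi$ be equal to $0$ on $(-\infty,0]$, to $\tilde\chi$ on $[0,\sigma_*]$, and to $\tilde\chi(\sigma_*)$ afterwards. Then $\chi'(\sigma)\leq\lambda\chi(\sigma+T)$ almost everywhere. Take $\alpha$ so small that $1-e^{-\chi}\geq\lambda''\chi$. For $\sigma\geq-T/2$ we have $\chi(\sigma+T)\geq\chi(T/2)>0$. Since $\chi$ is Lipschitz, we can choose $h\in(0,T/2)$ such that
\begin{equation}\label{eq:step}
\chi(\sigma+h)-\chi(\sigma)\leq h\lambda'\chi(\sigma+T)\qquad\text{for }\sigma\in[-h,\sigma_*].
\end{equation}
For other values of $\sigma$ the left-hand side vanishes.

Recall the counts $Y_j$ from the introduction. Say that the bins are \emph{ahead of} $\sigma$ if $pY_j\geq\chi(\sigma-jT)$ for all $j\geq0$. After $\lceil\chi(\sigma_*)/p\rceil$ vertices they are ahead of $0$, and the condition for $j=0$ holds forever. Reveal the other vertices in rounds of $\lceil h/p\rceil$.

Suppose that the bins are ahead of $\sigma$ at the start of a round. For $j\geq1$, the increment of $Y_j$ during the round dominates a binomial variable with $\lceil h/p\rceil$ trials and success probability $\lambda''\chi(\sigma-jT+T)$. Only boundedly many $j$ satisfy $\sigma-jT\in[-h,\sigma_*]$, and for them this probability is bounded below. By \eqref{eq:step} and Chernoff's bound, the bins are ahead of $\sigma+h$ after the round with conditional probability at least $1-e^{-c_2/p}$, for some $c_2>0$. If the round fails, they are still ahead of $\sigma$.

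There are $M\sim np/h$ rounds. Fix $\kappa>0$ with $(1-\kappa)/T>x$. The probability that at least $\kappa M$ rounds fail is at most $2^Me^{-c_2\kappa M/p}$, which is at most $e^{-c_1n}$ for a suitable $c_1>0$. Otherwise the bins end up ahead of $(1-\kappa)Mh$, so $Y_j>0$ for all $j<(1-\kappa)Mh/T$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:shape}]
Let $m=\lfloor xnp\rfloor$. The first $m$ bins are antichains. A given vertex lies outside them with probability at most $\binom nmp^m\leq(enp/m)^m$, which tends to $0$ if $x>e$. Hence $\Psi(x)=1$ for $x>e$, and also for $x=e$ by continuity.

Now let $x<x'<e$, and let $c_1$ be given by Lemma~\ref{lem:LD} for $x'$. Take $\delta>0$ with $x<(1-\delta)x'$. If $A_m\geq(1-\delta)n$, then some set of $n-\lfloor\delta n\rfloor$ vertices induces a subgraph containing no directed path with $m$ edges. For each fixed set, this subgraph is a Barak--Erd\H{o}s graph. Therefore
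\[
\PP\big(A_m\geq(1-\delta)n\big)\leq\binom n{\lfloor\delta n\rfloor}e^{-c_1(1-\delta)n},
\]
which tends to $0$ if $\delta$ is small enough. We conclude that $\Psi(x)\leq1-\delta<1$.
\end{proof}

\end{document}
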